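\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Depth two and Galois extensions: a proof by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison proved that a proper algebra extension $A\,|\,B$ is right Galois for a left finite projective right bialgebroid if and only if it is right depth two and right balanced. We give a short, self-contained proof. Adjoin to $A$ a variable $x$ that commutes with $B$. The bialgebroid consists of the linear polynomials that commute with $B$. Its product is composition, its coproduct is the substitution $x\mapsto x^2$, and its counit is $x\mapsto 1$. The coaction is $a\mapsto xa$, and the Galois map is the identity. Each axiom takes one line, and no quasibases or dual bases are used.
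\end{abstract}

\maketitle

\section{Introduction}

All algebras are associative and unital over a commutative ring $K$. Let $B\subseteq A$ be a subalgebra, that is, a proper extension $A\,|\,B$. The extension is \emph{right depth two} (right D2) if $A\otimes_BA$ is isomorphic, as an $A$-$B$-bimodule, to a direct summand of $A^m$ for some finite $m$. It is \emph{right balanced} if every additive map $A\to A$ that commutes with $\End(A_B)$ is right multiplication by an element of $B$, which is then unique. The left-handed notions are symmetric. Bialgebroids and their Galois extensions are defined in Section~\ref{sec:def}.

\begin{theorem}[{Kadison \cite[Theorem 2.1]{K1}}]
Let $A\,|\,B$ be a proper algebra extension.
\begin{enumerate}
\item $A\,|\,B$ is right $T$-Galois for some left finite projective right bialgebroid $T$ over some algebra $R$ if and only if it is right D2 and right balanced.
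\item $A\,|\,B$ is left $T$-Galois for some right finite projective left bialgebroid $T$ over some algebra $R$ if and only if it is left D2 and left balanced.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
Most of the work lies in constructing a bialgebroid and a coaction from the depth two condition. Kadison and Szlach\'anyi \cite[\S5]{KS} made $(A\otimes_BA)^B$ a bialgebroid when the extension is D2 on both sides. Kadison \cite{K0,K1} reworked the construction under a one-sided hypothesis and proved the theorem. The most compact proof I know is in his later paper \cite[\S2 and Theorem 4.1]{K2}, which also allows infinite direct sums and only sketches the comodule algebra axioms. B\"ohm's survey \cite[Theorem 3.24]{Bo} refers to \cite{KS} for the construction.

These proofs choose a \emph{quasibasis}: elements $u_j\in(A\otimes_BA)^B$ and maps $\gamma_j\in\End({}_BA_B)$ with $1\otimes a=\sum_j\gamma_j(a)u_j$. The coproduct and coaction are defined by sums over $j$. Several isomorphisms with tensor powers of $A$ and their centralizers are set up through explicit inverses. The axioms are then checked by expanding the sums, transporting them along these isomorphisms, and collapsing them again.

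\subsection*{What is new}
The theorem and the bialgebroid are the known ones. The contribution is a simpler proof, which differs in three ways.
\begin{itemize}
\item The whole construction takes place in one polynomial ring, where $\otimes_R$ is ordinary multiplication. One additivity argument supplies all the isomorphisms, and no inverse is written down.
\item The structure maps are $t\mapsto t[x^2]$, $t\mapsto t[1]$ and $a\mapsto xa$. Their linearity and unitality, and the bijectivity of the Galois map, can be read off from these formulas. Coassociativity, counitality, the Takeuchi conditions and multiplicativity are instances of two substitution rules.
\item Balance is handled in both directions by one lemma that involves no bialgebroid. The dual of $T$, its action on $A$ and the dual basis argument are no longer needed.
\end{itemize}
The proof uses only basic properties of tensor products and relies on no cited result.

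\subsection*{Sources of the ideas}
Testing identities in tensor powers of $A$ comes from \cite{KS,K1}. The ring $\Omega$ below is the graded algebra underlying the Amitsur complex \cite[\S29]{BW}. Treating $\sum a_ixa_i'$ as an operation on a generic element $x$ is a device used by Bergman \cite{Be} to study inner endomorphisms. Lemma~\ref{lem:factor} is an argument in the style of Hirata \cite{Hi}; see \cite[\S1.1]{KS}.

For Hopf--Galois extensions, rule \eqref{eq:A} below characterizes the Miyashita--Ulbrich action \cite{DT}. Measuring identities like \eqref{eq:T} appear in \cite[\S5]{KS} and \cite[\S3]{K2} after the bialgebroid has been built. Here the two rules come first and yield the axioms. Szlach\'anyi \cite[Lemma 4.4]{Sz} has a related categorical construction of endomorphism bialgebroids, whose axioms are left to direct verification. The first paragraph of the proof of Lemma~\ref{lem:balance} is from \cite{K1}, as is the passage from Galois to D2.

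\section{Definitions}\label{sec:def}

We follow \cite{KS,K1}. Summation signs are omitted in Sweedler notation.

A \emph{right bialgebroid} over an algebra $R$ is an algebra $(T,*,1_T)$ with the following data. There are an algebra map $\sigma\colon R\to T$ and an anti-algebra map $\tau\colon R\to T$ with commuting images. They make $T$ an $R$-bimodule by $r\cdot t\cdot r'=t*\tau(r)*\sigma(r')$. There are $R$-bimodule maps $\Delta\colon T\to T\otimes_RT$, $t\mapsto t_1\otimes t_2$, and $\eps\colon T\to R$, such that
\begin{itemize}
\item[(T1)] $\Delta(t_1)\otimes t_2=t_1\otimes\Delta(t_2)$;
\item[(T2)] $\eps(t_1)\cdot t_2=t=t_1\cdot\eps(t_2)$;
\item[(T3)] $(\sigma(r)*t_1)\otimes t_2=t_1\otimes(\tau(r)*t_2)$;
\item[(T4)] $\Delta(t*u)=(t_1*u_1)\otimes(t_2*u_2)$ and $\Delta(1_T)=1_T\otimes1_T$;
\item[(T5)] $\eps(t*u)=\eps\bigl(\sigma(\eps(t))*u\bigr)=\eps\bigl(\tau(\eps(t))*u\bigr)$ and $\eps(1_T)=1$.
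\end{itemize}
It is \emph{left finite projective} if ${}_RT$ is finitely generated and projective.

A \emph{right $T$-comodule algebra} is an algebra $A$ with an algebra map $R\to A$, suppressed from the notation, and a right $R$-linear map $\delta\colon A\to A\otimes_RT$, $a\mapsto a_0\otimes a_1$, such that
\begin{itemize}
\item[(A1)] $\delta(a_0)\otimes a_1=a_0\otimes\Delta(a_1)$;
\item[(A2)] $a=a_0\,\eps(a_1)$;
\item[(A3)] $ra_0\otimes a_1=a_0\otimes(\tau(r)*a_1)$;
\item[(A4)] $\delta(aa')=a_0a'_0\otimes(a_1*a'_1)$ and $\delta(1)=1\otimes1_T$.
\end{itemize}
The Takeuchi conditions (T3) and (A3) make the products in (T4) and (A4) well defined. An element $a$ is \emph{coinvariant} if $\delta(a)=a\otimes1_T$. The extension $A\,|\,B$ is \emph{right $T$-Galois} if $B$ is the set of coinvariants and the map
\[
\beta\colon A\otimes_BA\to A\otimes_RT,\qquad a\otimes a'\mapsto aa'_0\otimes a'_1,
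\]
is bijective.

The left-handed definitions are the mirror images of these: reverse every product and the order of all tensor factors. In particular, a left coaction is a map $A\to T\otimes_RA$, $a\mapsto a_{-1}\otimes a_0$, with Galois map $a\otimes a'\mapsto a_{-1}\otimes a_0a'$.

\section{The construction}\label{sec:construction}

\subsection*{Adjoining a variable}
For a $B$-bimodule $N$, write $N^B$ for the set of $v\in N$ with $bv=vb$ for all $b\in B$. Let $P=A\otimes_BA$, and form its tensor ring over $A$:
\[
\Omega=\bigoplus_{n\ge0}\Omega_n,\qquad \Omega_0=A,\qquad \Omega_{n+1}=\Omega_n\otimes_AP .
\]
Put $x=1\otimes1\in P=\Omega_1$. Then $x$ commutes with $B$, and $a\otimes a'=axa'$. Let $C=\Omega^B$, a graded subalgebra with components $C_n=\Omega_n^B$, and set
\[
R=C_0=A^B,\qquad T=C_1=P^B.
\]
Juxtaposition will always mean multiplication in $\Omega$.

Any $c\in C$ can be substituted for $x$. Indeed, since $c$ commutes with $B$, the formula $axa'\mapsto aca'$ defines an $A$-bimodule map
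\[
P\to\Omega,\qquad p\mapsto p[c].
\]
The expression $p[c]$ is also $K$-linear in $c$, and $p[x]=p$, $x[c]=c$. A bimodule map preserves commutation with $B$, so $t[c]\in C_n$ for $t\in T$ and $c\in C_n$. Checking on $p=axa'$ gives
\begin{equation}\label{eq:comp}
(p[t])[c]=p[t[c]]\qquad(p\in P,\ t\in T,\ c\in C).
\end{equation}
Hence $T$ is an algebra under composition:
\[
t*u=u[t],\qquad 1_T=x.
\]

For $r\in R$ put $\sigma(r)=xr$ and $\tau(r)=rx$. Then $t*\sigma(r)=tr$ and $t*\tau(r)=rt$. It follows that $\sigma$ is an algebra map, that $\tau$ is an anti-algebra map, and that their images commute. The resulting bimodule structure $r\cdot t\cdot r'=rtr'$ is multiplication in $\Omega$.

\begin{lemma}\label{lem:factor}
If $A\,|\,B$ is right D2, then ${}_RT$ is finitely generated and projective, and for all $n\geq 0$ multiplication in $\Omega$ gives bijections
\[
\Omega_n\otimes_RT\to\Omega_{n+1},\qquad C_n\otimes_RT\to C_{n+1}.
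\]
\end{lemma}

\begin{proof}
For any $A$-$B$-bimodule $N$, the set $N^B$ is a left $R$-module, and $w\otimes v\mapsto w\otimes v$ defines natural maps
\[
\Omega_n\otimes_RN^B\to\Omega_n\otimes_AN,\qquad
C_n\otimes_RN^B\to(\Omega_n\otimes_AN)^B.
\]
For $N=A$, the module $N^B=R$ is finitely generated and projective, and both maps are bijective. All the functors involved are additive in $N$, so these properties pass to finite direct sums and to direct summands. They therefore hold for $N=P$.
\end{proof}

\subsection*{The bialgebroid and the coaction}
Suppose that $A\,|\,B$ is right D2. By Lemma~\ref{lem:factor} and induction, multiplication identifies
\begin{equation}\label{eq:ident}
A\otimes_RT^{\otimes_Rn}=\Omega_n,\qquad T^{\otimes_Rn}=C_n.
\end{equation}
So an equation between such tensors can be checked by erasing the signs $\otimes$ and computing in $\Omega$.

\begin{prop}\label{prop:main}
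If $A\,|\,B$ is right D2, then the maps
\begin{align*}
\delta(a)&=xa\in\Omega_1=A\otimes_RT,\\
\Delta(t)&=t[x^2]\in C_2=T\otimes_RT,\\
\eps(t)&=t[1]\in C_0=R
\end{align*}
make $T$ a right bialgebroid over $R$ and $A$ a right $T$-comodule algebra.
\end{prop}

\begin{proof}
The formulas show that $\Delta$ and $\eps$ are $R$-bimodule maps and that $\delta$ is right $R$-linear. The unit conditions read $\delta(1)=x$, $\Delta(x)=x^2$ and $\eps(x)=1$, and hold by definition.

In Sweedler notation, the definitions say $xa=a_0a_1$ and $t[x^2]=t_1t_2$. Let $c,d\in C$. Substitute $c$ for $x$ in the first equation. To the second, apply the map $\Omega_2=P\otimes_AP\to\Omega$, $pq\mapsto p[c]\,q[d]$, which sends $ax^2a'$ to $acda'$. We obtain the two rules
\begin{align}
ca&=a_0\;a_1[c],\tag{A}\label{eq:A}\\
t[cd]&=t_1[c]\;t_2[d].\tag{T}\label{eq:T}
\end{align}
Rule \eqref{eq:A} gives the comodule algebra axioms:
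\begin{align*}
\text{(A1)}\quad&\delta(a_0)\,a_1=xa_0a_1=x^2a=a_0\;a_1[x^2]=a_0\,\Delta(a_1),\\
\text{(A2)}\quad&a=1a=a_0\;a_1[1]=a_0\,\eps(a_1),\\
\text{(A3)}\quad&ra_0a_1=rxa=a_0\;a_1[rx]=a_0\,(\tau(r)*a_1),\\
\text{(A4)}\quad&\delta(aa')=xaa'=a_0a_1a'=a_0a'_0\;a'_1[a_1]=a_0a'_0\,(a_1*a'_1).
\end{align*}
Rule \eqref{eq:T}, with \eqref{eq:comp} in the last line, gives
\begin{align*}
\text{(T1)}\quad&\Delta(t_1)\,t_2=t_1[x^2]\,t_2[x]=t[x^3]=t_1[x]\,t_2[x^2]=t_1\,\Delta(t_2),\\
\text{(T2)}\quad&\eps(t_1)\,t_2=t_1[1]\,t_2[x]=t=t_1[x]\,t_2[1]=t_1\,\eps(t_2),\\
\text{(T3)}\quad&(\sigma(r)*t_1)\,t_2=t_1[xr]\,t_2[x]=t[xrx]=t_1[x]\,t_2[rx]=t_1\,(\tau(r)*t_2),\\
\text{(T4)}\quad&\Delta(t*u)=u[t[x^2]]=u[t_1t_2]=u_1[t_1]\,u_2[t_2]=(t_1*u_1)(t_2*u_2).
\end{align*}
Finally, \eqref{eq:comp} gives $\eps(t*u)=u[\eps(t)]$, which depends on $t$ only through $\eps(t)$. Since $\eps\sigma=\eps\tau=\id_R$, this proves (T5).
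\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Let
\[
D=\{d\in A: xd=dx\}=\{d\in A:1\otimes d=d\otimes1\text{ in }A\otimes_BA\}.
\]
This set contains $B$.

\begin{lemma}\label{lem:balance}
A right D2 extension $A\,|\,B$ is right balanced if and only if $D=B$.
\end{lemma}

\begin{proof}
Put $E=\End(A_B)$. We show that the additive maps commuting with $E$ are exactly the right multiplications by elements of $D$. Let $d\in D$, $f\in E$ and $a\in A$. Applying $y\otimes z\mapsto f(ay)z$ to $d\otimes1=1\otimes d$ gives $f(ad)=f(a)d$. So right multiplication by $d$ commutes with $E$.

Conversely, let $F$ commute with $E$, and put $d=F(1)$. Since $E$ contains the left multiplications, $F(a)=ad$ for all $a$. For any right $B$-linear map $g\colon P\to A$, the map $f(a)=g(xa-ax)$ lies in $E$ and vanishes at $1$. Hence
\[
g(xd-dx)=f(F(1))=F(f(1))=0.
\]
Since $P$ embeds in $A^m$ as a right $B$-module, it follows that $xd=dx$.
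\end{proof}

\begin{proof}[Proof of the theorem]
(1) Suppose that $A\,|\,B$ is right D2 and right balanced. By Lemma~\ref{lem:factor} and Proposition~\ref{prop:main}, $A$ is a comodule algebra over the left finite projective right bialgebroid $T$. Under \eqref{eq:ident} we have $\delta(a)=xa$ and $a\otimes1_T=ax$. So the set of coinvariants is $D$, which equals $B$ by Lemma~\ref{lem:balance}. The Galois map sends $axa'$ to $a\,\delta(a')=axa'$. It is the identity of $\Omega_1$, and hence bijective.

Conversely, suppose that $A\,|\,B$ is right $T$-Galois, where now $T$ is any left finite projective right bialgebroid over any algebra $R$. For $b\in B$ and $r\in R$, axiom (A3) gives
\[
rb\otimes1_T=b\otimes\tau(r)=br\otimes1_T,
\]
and applying $\id\otimes\eps$ gives $rb=br$. Thus $V\mapsto A\otimes_RV$, with $a'(a\otimes v)b=a'ab\otimes v$, is an additive functor from left $R$-modules to $A$-$B$-bimodules. It sends $R$ to $A$, so it sends $T$ to a direct summand of some $A^m$. By (A4), the bijection $\beta$ is an $A$-$B$-bimodule map. Hence $A\,|\,B$ is right D2. Moreover,
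\[
\beta(1\otimes a-a\otimes1)=\delta(a)-a\otimes1_T .
\]
As $\beta$ is injective, $D$ is the set of coinvariants, which is $B$. By Lemma~\ref{lem:balance}, the extension is right balanced.

(2) Replace $A$, $B$, $R$ and $T$ by their opposite algebras, keep $\sigma$, $\tau$ and $\eps$, and flip the tensor factors in $\Delta$ and $\delta$. This exchanges each left-handed notion in the theorem with its right-handed counterpart. So (2) is (1) applied to $A^{\mathrm{op}}\,|\,B^{\mathrm{op}}$.
\end{proof}

\subsection*{Remark on infinite index}
Allow an arbitrary direct sum $A^{(I)}$ in the definition of depth two, and replace ``finite projective'' by ``projective''. The functors in Lemma~\ref{lem:factor} and the functor $A\otimes_R-$ preserve all direct sums. Lemma~\ref{lem:balance} needs only that right $B$-linear maps $P\to A$ separate points. The same proof therefore also gives Kadison's infinite index theorem \cite[Theorem 4.1]{K2} for proper extensions.

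\end{document}
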